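\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\numberwithin{table}{section}
\def\bF{\mathbb{F}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\Odd{\mathrm{Odd}}
\def\res{\mathrm{res}}
\def\Tr{\mathrm{Tr}}
\def\ve{\varepsilon}
\def\eop{\hfill $\Box$ \par\medskip}
\title{\bf Hypergeometric Lattices and the Gordian Distance between Alexander
Polynomials\footnote{MSC(2020): 57K10, 57K14, 11E39. Keywords: Alexander
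polynomials; crossing changes; Gordian distance; Seifert forms; unimodular
lattices; Hilbert reciprocity; Fox--Milnor condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Gordian distance between two Alexander polynomials is the least number of
crossing changes separating a knot with one polynomial from a knot with the
other. We determine this distance for every pair of polynomials, in terms of
their intersection multiplicities modulo primes and a reciprocity law. It follows
that a polynomial violating the Fox--Milnor condition is at distance two from
almost every other one.
\end{abstract}

\section{Introduction} \label{sec:intro}

Suppose that two knots differ by a single crossing change. Which pairs of
polynomials can occur as their Alexander polynomials? For one knot at a time the
realization problem was solved by Seifert \cite{Seifert}. If the Alexander
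polynomial is normalized by $\Delta(t) = \Delta(t^{-1})$ and $\Delta(1) = 1$,
then it is an integer polynomial with constant term $1$ in the variable
$$
u := t - 2 + t^{-1},
$$
and every such polynomial occurs. In this article we solve the problem for
pairs. From now on an {\sl Alexander polynomial} is an element of $\bZ[u]$ with
constant term $1$, and its degree is the degree in $u$. Substituting $u = z^2$
gives the Conway polynomial.

The Gordian distance $d(K, K')$ of Murakami \cite{Murakami} is the least number
of crossing changes turning a knot $K$ into a knot $K'$. Following Kawauchi
\cite{Kawauchi} we put
$$
\rho(\Delta, \Delta') := \min \{\, d(K, K') : \Delta_K = \Delta, \,
\Delta_{K'} = \Delta' \,\}.
$$
Kondo \cite{Kondo} and Sakai \cite{Sakai} proved that every Alexander polynomial
belongs to a knot of unknotting number one. Thus $\rho(\Delta, \Delta')$ is $1$
or $2$ whenever $\Delta \neq \Delta'$, and the problem is to tell which. Jong
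asked whether the value $2$ occurs at all. Kawauchi \cite{Kawauchi} showed that
it does for a family of pairs of degree one, including the polynomials of the
trefoil and the figure-eight knot. Chen \cite{Chen} obtained further examples
from an obstruction that applies when one of the polynomials has degree one. In
the opposite direction, Kawauchi \cite[Corollary 5.2]{Kawauchi} proved that
$\rho(\Delta, \Delta') \le 1$ if $\Delta$ is of {\sl slice type}, that is, if it
satisfies the Fox--Milnor condition $\Delta = f(t) f(t^{-1})$ with
$f \in \bZ[t]$. Related problems in which one or both of the knots are prescribed
are studied in \cite{NO,FKS,Wright,Neighbors}. To our knowledge no criterion
deciding the value of $\rho$ in general has been available.

Our criterion is expressed in terms of the arithmetic surface
$\mathrm{Spec} \, \bZ[u]$. By a {\sl point} we mean a maximal ideal $\fm$ of
$\bZ[u]$. It is said to be {\sl inert} if the polynomial
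$$
t^2 - (u+2) \, t + 1
$$
is irreducible over the finite field $\bZ[u]/\fm$. If $P, Q \in \bZ[u]$ have no
common factor other than $\pm 1$, then $\bZ[u]/(P, Q)$ is a finite ring. The
length of its localization at $\fm$ is the intersection multiplicity
$i_{\fm}(P, Q)$. Consider the finite set
\begin{equation} \label{eqn:odd}
\Odd(P, Q) := \{\, \fm : \mbox{$\fm$ is inert and $i_{\fm}(P, Q)$ is odd} \,\}.
\end{equation}

\begin{theorem} \label{thm:main1}
Let $\Delta$ and $\Delta'$ be distinct, coprime Alexander polynomials. Then
$\rho(\Delta, \Delta') = 1$ if $\Odd(\Delta, \Delta')$ is empty, and
$\rho(\Delta, \Delta') = 2$ otherwise.
\end{theorem}

When one polynomial has degree one, the criterion only requires factoring an
integer.

\begin{corollary} \label{cor:linear}
Let $\Delta = 1 + a u$ with $a \neq 0$, and let $\Delta'$ be an Alexander
polynomial of degree $n$ not divisible by $\Delta$. Then
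$\rho(\Delta, \Delta') = 1$ if and only if the integer $a^n \Delta'(-1/a)$ has
even valuation at every prime $p$ modulo which $x^2 - x + a$ is irreducible.
\end{corollary}

For $n = 1$ the necessity of this condition is essentially Kawauchi's
obstruction. Table \ref{tab:small} shows what Theorem \ref{thm:main1} gives for
the prime knots with at most six crossings. An entry $2_k$ means that the
distance is $2$ and that $\Odd(\Delta, \Delta')$ consists of one point, with
residue field $\bF_k$.

\begin{table}[ht]
\centerline{
\begin{tabular}{cl|cccccc}
\hline
knot & $\Delta$ & $4_1$ & $5_1$ & $5_2$ & $6_1$ & $6_2$ & $6_3$ \\
\hline
$3_1$ & $1+u$       & $2_2$ & $1$ & $1$   & $1$ & $1$   & $1$ \\
$4_1$ & $1-u$       & $0$   & $1$ & $2_3$ & $1$ & $1$   & $2_3$ \\
$5_1$ & $1+3u+u^2$  &       & $0$ & $1$   & $1$ & $2_4$ & $2_4$ \\
$5_2$ & $1+2u$      &       &     & $0$   & $1$ & $2_5$ & $2_3$ \\
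$6_1$ & $1-2u$      &       &     &       & $0$ & $1$   & $1$ \\
$6_2$ & $1-u-u^2$   &       &     &       &     & $0$   & $2_4$ \\
$6_3$ & $1+u+u^2$   &       &     &       &     &       & $0$ \\
\hline
\end{tabular}}
\caption{Distances between the Alexander polynomials of small knots.}
\label{tab:small}
\end{table}

We proceed to polynomials with a common factor. Such a factor cannot simply be
canceled, because it may absorb some of the points in \eqref{eqn:odd}. All
factors of an Alexander polynomial are normalized to have constant term $1$. To
a factor $q$ that is irreducible in $\bZ[u]$ we attach a number field and a
quadratic \'etale algebra over it,
$$
K_q := \bQ[u]/(q), \qquad E_q := K_q[t]/(t^2 - (u+2) \, t + 1).
$$
A place $v$ of $K_q$ is {\sl non-split} if $E_q \otimes_{K_q} (K_q)_v$ is a
field. A finite place {\sl lies over} the point $\fm$ if $u$ is integral there
and $\fm$ is the kernel of the reduction map on $\bZ[u]$. Let $\Sigma(q)$ be the
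set of inert points over which some non-split place of $K_q$ lies. We say that
$q$ is {\sl closed} if every non-split place of $K_q$ is finite and lies over an
inert point.

Given an Alexander polynomial $G$, join two of its irreducible factors $q$ and
$q'$ by an edge if $\Sigma(q) \cap \Sigma(q') \neq \emptyset$. The connected
components of this graph are the {\sl blocks} of $G$. For a block $\cB$ let
$\Sigma(\cB)$ be the union of the sets $\Sigma(q)$ with $q \in \cB$. A block is
{\sl closed} if all of its members are closed.

\begin{theorem} \label{thm:main2}
Let $\Delta = G P$ and $\Delta' = G Q$ be distinct Alexander polynomials with
greatest common divisor $G$. Then $\rho(\Delta, \Delta') = 1$ if and only if the
following two conditions hold.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[$(\mathrm{L})$] Every point of $\Odd(P, Q)$ belongs to $\Sigma(\cB)$ for
some block $\cB$ of $G$.
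\item[$(\mathrm{R})$] For every closed block $\cB$ of $G$ the set
$\Odd(P, Q) \cap \Sigma(\cB)$ has even cardinality.
\end{enumerate}
In this case the distance is attained by two knots of genus at most
$1 + \max \{ \deg \Delta, \deg \Delta' \}$. Otherwise
$\rho(\Delta, \Delta') = 2$.
\end{theorem}

Condition (L) is local, whereas (R) comes from Hilbert reciprocity and does not
follow from (L); see Example \ref{ex:closed}. Both can be tested in finitely many
steps (Algorithm \ref{algorithm}). Taking mirror images reverses the sign of a
crossing change and preserves Alexander polynomials. Hence the theorem also
classifies the Conway polynomials of skein triples $(L_+, L_-, L_0)$ in which
$L_{\pm}$ are knots.

As an application we obtain a strong converse to Kawauchi's theorem on
polynomials of slice type.

\begin{theorem} \label{thm:main3}
Let $\Delta$ be an Alexander polynomial not of slice type and let $n \ge 1$.
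Among the polynomials $\Delta' = 1 + b_1 u + \cdots + b_n u^n$ with
$|b_i| \le X$, the proportion of those with $\rho(\Delta, \Delta') = 2$ tends to
$1$ as $X \to \infty$. Consequently an Alexander polynomial is within distance
one of all Alexander polynomials if and only if it is of slice type.
\end{theorem}

The proofs rest on the fact that a crossing change perturbs a Seifert form by a
form of rank one. Levelt \cite{Levelt} showed that two operators with coprime
characteristic polynomials and difference of rank one are determined by these
polynomials up to simultaneous conjugacy; this rigidity underlies the theory of
hypergeometric groups of Beukers and Heckman \cite{BH}. In the orthogonal case,
Iwasaki and Takada \cite[Theorem 1.1]{IT} describe an invariant lattice whose
Gram matrix comes from expanding the ratio of the two polynomials at infinity,
and which is unimodular exactly when their resultant is $\pm 1$. We use an
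alternating version of this construction. Our lattice is seldom unimodular, and
the issue is whether it can be enlarged to a unimodular one. This is decided by
a residue invariant of the kind used by Stoltzfus \cite{Stoltzfus} and by
Bayer-Fluckiger and Taelman \cite{BT}. The grouping of factors into blocks is
modeled on Bayer-Fluckiger's obstruction to the Hasse principle for isometries
\cite{Bayer}. All the statements about lattices that we need are proved below.

The article has two parts. The first (\S\ref{sec:seifert}--\S\ref{sec:hgl}) is
concerned with lattices. Crossing changes are translated into linear algebra in
\S\ref{sec:seifert}, the residue invariant is introduced in \S\ref{sec:over},
and the two are combined in \S\ref{sec:hgl} to give a general criterion
(Theorem \ref{thm:key}) containing Theorem \ref{thm:main1}. The second part is
number-theoretic: Theorems \ref{thm:main2} and \ref{thm:main3} are proved in
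\S\ref{sec:common} and \S\ref{sec:slice} respectively.

We stress that the knots are free to vary within their Alexander polynomials.
For instance the knots $4_1$ and $5_1$ have signatures differing by $4$, so no
crossing change relates them, although their polynomials are at distance one.
On the other hand, the equality $\rho(\Delta, \Delta') = 2$ gives
$d(K, K') \ge 2$ for all knots with these polynomials.

\section{Seifert Spaces} \label{sec:seifert}

\subsection{Change of Variables} \label{ss:variables}

Alexander polynomials need not be monic. To obtain monic polynomials we put
$$
x := (1-t)^{-1}, \qquad y := x^2 - x = u^{-1}.
$$
The involution $t \mapsto t^{-1}$ becomes $x \mapsto 1-x$, and we write
$\bar{f}(x) := f(1-x)$. The ring $\bZ[x]$ is free of rank two over $\bZ[y]$, and
a polynomial in $y$ is regarded as a polynomial in $x$ whenever convenient. For
an Alexander polynomial $\Delta$ and an integer $n \ge \deg \Delta$ let
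$$
\Delta^{[n]}(y) := y^n \Delta(y^{-1}), \qquad
\Delta^* := \Delta^{[\deg \Delta]}.
$$
These are monic elements of $\bZ[y]$.

An inert point does not contain $u$. Likewise a maximal ideal of $\bZ[y]$ modulo
which $x^2 - x - y$ is irreducible does not contain $y$. Over a field in which
$u y = 1$, the roots of $x^2 - x - y$ and of $t^2 - (u+2) t + 1$ correspond under
$t = 1 - x^{-1}$. Passing through the ring $\bZ[u^{\pm 1}] = \bZ[y^{\pm 1}]$, we
may therefore identify the inert points with the maximal ideals
$\fm \subset \bZ[y]$ such that $\bZ[x]/\fm \bZ[x]$ is a field. The local rings
are the same in the two descriptions, and $y$ is a unit in them. Hence
\eqref{eqn:odd} makes sense for polynomials in $y$ as well, and it is unchanged
when $P$ and $Q$ are replaced by $P^{[m]}$ and $Q^{[n]}$.

Let $\cZ$ be the $\bF_2$-vector space of finite sets of inert points, with
symmetric difference as addition. Since intersection multiplicities are additive,
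\begin{equation} \label{eqn:add}
\Odd(P, Q_1 Q_2) = \Odd(P, Q_1) + \Odd(P, Q_2) \qquad \mbox{in} \quad \cZ.
\end{equation}

\subsection{Crossing Changes} \label{ss:crossing}

\begin{definition} \label{def:seifert}
A {\sl Seifert space} is a finite-dimensional $\bQ$-vector space $W$ with a
non-degenerate alternating form $\omega$ and an endomorphism $A$ such that
\begin{equation} \label{eqn:adj}
\omega(A a, b) = \omega(a, (1-A) b), \qquad a, b \in W,
\end{equation}
and such that $\chi_W(x) := \det (x - A)$ belongs to $\bZ[x]$. We make $W$ a
$\bQ[x]$-module by letting $x$ act as $A$. A {\sl lattice} in $W$ always means an
$A$-stable $\bZ$-lattice $L$ of full rank. Its dual $L^{\vee}$ with respect to
$\omega$ is again a lattice, by \eqref{eqn:adj}. We say that $L$ is
{\sl integral} if $L \subset L^{\vee}$ and {\sl unimodular} if $L = L^{\vee}$.
\end{definition}

Lattices exist by the Cayley--Hamilton theorem, and every lattice has an integral
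multiple.

\begin{proposition} \label{prop:crossing}
Distinct Alexander polynomials $\Delta$ and $\Delta'$ are at distance one if and
only if there exist an integer $n \ge \max \{ \deg \Delta, \deg \Delta' \}$, a
Seifert space $W$, a unimodular lattice $L \subset W$ and a vector $r \in L$ such
that
\begin{equation} \label{eqn:ratio}
\chi_W = \Delta^{[n]}, \qquad
\frac{\Delta'}{\Delta} = 1 + \omega(r, (x - A)^{-1} r).
\end{equation}
Such data give rise to two knots of genus at most $n+1$ attaining the distance.
\end{proposition}
{\it Proof}.
Let $V$ be an integral bilinear form on $L \cong \bZ^{2n}$ such that
$\omega := V - V^{\mathrm{T}}$ is unimodular, and put
$\Delta_V := \det (t^{1/2} V - t^{-1/2} V^{\mathrm{T}})$. The relation
$V(a, b) = \omega(a, A b)$ sets up a bijection between such forms and unimodular
lattices of rank $2n$ in Seifert spaces. Since $\det \omega = 1$ and
$x - 1 = t x$, we have
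\begin{equation} \label{eqn:char}
\det (x - A) = \det \bigl( (x-1) V - x V^{\mathrm{T}} \bigr)
= (t x^2)^n \Delta_V = y^n \Delta_V.
\end{equation}
Every linear form $\ell : L \to \bZ$ equals $\omega(\,\cdot\,, r)$ for a unique
$r \in L$. The form $V' := V + \ell \otimes \ell$ has the same alternating form
as $V$, and its endomorphism is $b \mapsto A b + \omega(b, r) \, r$. By
\eqref{eqn:char} and the determinant formula for a perturbation of rank one,
$$
\Delta_{V'}/\Delta_V = 1 - \omega((x-A)^{-1} r, r)
= 1 + \omega(r, (x-A)^{-1} r).
$$
Thus the data in \eqref{eqn:ratio} amount to a pair $(V, \ell)$ with
$\Delta_V = \Delta$ and $\Delta_{V + \ell \otimes \ell} = \Delta'$.

Two knots related by a crossing change have Seifert matrices that agree except in
one diagonal entry, where they differ by $\pm 1$; see
\cite[proof of Theorem 8.6]{Lickorish}. Negating both matrices does not affect
their polynomials, so we obtain a pair $(V, \ell)$ as required.

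Conversely, let $(V, \ell)$ be given. On $L \oplus \bZ^2$ define
$$
\tilde{V} := V \oplus \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad
\tilde{\ell} := (\ell, 1, 0), \qquad
\tilde{V}' := \tilde{V} + \tilde{\ell} \otimes \tilde{\ell}.
$$
Expanding the determinants along the last row and column gives
$\Delta_{\tilde{V}} = \Delta$ and $\Delta_{\tilde{V}'} = \Delta'$. As
$\tilde{\ell}$ is primitive, it is the first coordinate with respect to some
symplectic basis. The matrix of $\tilde{V}$ in this basis is the Seifert matrix
of an embedded disk with $2n+2$ bands, whose cores represent the basis; see
\cite{Seifert} or \cite[Chapter 8]{BZ}. A full twist of the appropriate sign in
the first band turns $\tilde{V}$ into $\tilde{V}'$. On the boundary knot this
twist is a second Reidemeister move followed by one crossing change. \eop

\section{Unimodular Overlattices} \label{sec:over}

For a finite $\bZ[x]$-module $T$ and an inert point $\fm$, let $\mu_{\fm}(T)$ be
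the number of composition factors of $T$ isomorphic to $\bZ[x]/\fm \bZ[x]$. Given
a Seifert space $W$, choose an integral lattice $L$ and put
$$
\partial W := \{\, \fm : \mbox{$\fm$ is inert and $\mu_{\fm}(L^{\vee}/L)$ is
odd} \,\} \in \cZ.
$$

\begin{lemma} \label{lem:indep}
The set $\partial W$ does not depend on $L$. It is additive under orthogonal
direct sums.
\end{lemma}
{\it Proof}.
The intersection of two integral lattices is an integral lattice, so it suffices
to compare two of them with $L_1 \subset L_2$. In the chain
$L_1 \subset L_2 \subset L_2^{\vee} \subset L_1^{\vee}$ the outer quotients
$L_2/L_1$ and $L_1^{\vee}/L_2^{\vee}$ are in perfect duality with values in
$\bQ/\bZ$, and $x$ is adjoint to $1-x$. The ideal $\fm \bZ[x]$ is stable under the
involution, so $\mu_{\fm}$ takes the same value on both. Hence
$\mu_{\fm}(L_1^{\vee}/L_1) \equiv \mu_{\fm}(L_2^{\vee}/L_2) \bmod 2$. Additivity
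is clear. \eop

The next result is the form taken in our setting by the residue criterion of
\cite{Stoltzfus} and \cite[\S 4]{BT}. A submodule is called {\sl isotropic} if
the form vanishes identically on it.

\begin{proposition} \label{prop:over}
A Seifert space $W$ contains a unimodular lattice if and only if $\partial W$ is
empty. In this case every integral lattice is contained in a unimodular one.
\end{proposition}
{\it Proof}.
Necessity follows from Lemma \ref{lem:indep}. Suppose that $\partial W$ is empty.
Every integral lattice lies in a maximal integral lattice $L$, and we must show
that $T := L^{\vee}/L$ vanishes. The form $\omega$ induces a non-degenerate
alternating form $\beta : T \times T \to \bQ/\bZ$. By maximality $T$ has no
nonzero isotropic submodule. So $\beta$ is non-degenerate on every simple
submodule, and by induction $T$ is an orthogonal direct sum of simple modules.

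Identify one of the summands with a residue field $k$ of $\bZ[x]$, of
characteristic $p$. By non-degeneracy and \eqref{eqn:adj} its annihilator is
stable under the involution, which therefore acts on $k$. If it acted trivially,
then $2 x = 1$ in $k$ and $k = \bF_p$. This is impossible, as a cyclic group
carries no nonzero alternating form. Thus $k$ is a quadratic extension of the
image $k_0$ of $\bZ[y]$, that is, $k = \bZ[x]/\fm \bZ[x]$ for an inert point
$\fm$. From $\beta(f, g) = \beta(1, \bar{f} g)$ we obtain
$$
\beta(f, g) = p^{-1} \, \Tr_{k/\bF_p}(c \bar{f} g), \qquad f, g \in k,
$$
for some $c \in k^{\times}$, and skew-symmetry gives $\bar{c} = -c$.

Since $\mu_{\fm}(T)$ is even, there is a second summand isomorphic to $k$, with
constant $c'$ in place of $c$. The element $-c/c'$ lies in $k_0^{\times}$. The
norm map of finite fields is surjective, so $-c/c' = e \bar{e}$ for some
$e \in k$. Then $\{ (f, e f) : f \in k \}$ is a nonzero isotropic submodule of the
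sum of the two summands, a contradiction. Hence $T = 0$. \eop

\begin{lemma} \label{lem:reduce}
Let $I$ be an isotropic $\bQ[x]$-submodule of a Seifert space $W$. If $W$
contains a unimodular lattice, then so does the Seifert space $I^{\perp}/I$.
\end{lemma}
{\it Proof}.
Let $L$ be unimodular and consider the integral lattice
$M := (L \cap I^{\perp})/(L \cap I)$. As $L \cap I^{\perp}$ is a direct summand of
the abelian group $L$, any linear form $M \to \bZ$ is induced by a linear form on
$L$, hence by pairing with some $b \in L$. This form vanishes on $L \cap I$, so
$b \in L \cap I^{\perp}$. Therefore $M$ is unimodular. \eop

\section{Hypergeometric Lattices} \label{sec:hgl}

\subsection{Construction and Discriminant} \label{ss:construction}

For $h \in \bQ(x)$ let $\res(h)$ be the coefficient of $x^{-1}$ in its Laurent
expansion at $x = \infty$. This is the sum of the residues of $h \, dx$ at the
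finite poles, whence
\begin{equation} \label{eqn:skew}
\res(\bar{h}) = - \res(h).
\end{equation}
Let $\varphi, \psi \in \bZ[y]$ be coprime, with $\varphi$ monic. We define the
{\sl hypergeometric lattice} of the pair and its ambient space by
\begin{equation} \label{eqn:hgl}
L(\varphi, \psi) := \bZ[x]/(\varphi) \, \subset \,
W(\varphi, \psi) := \bQ[x]/(\varphi), \qquad
\omega(f, g) := \res \left( \bar{f} g \, \frac{\psi}{\varphi} \right),
\end{equation}
where $A$ is multiplication by $x$. The following proposition is the alternating
counterpart of \cite[Theorem 1.1]{IT}.

\begin{proposition} \label{prop:hgl}
The space $W(\varphi, \psi)$ is a Seifert space with characteristic polynomial
$\varphi$, the lattice $L(\varphi, \psi)$ is integral, and
\begin{equation} \label{eqn:bdry}
\partial W(\varphi, \psi) = \Odd(\varphi, \psi).
\end{equation}
If $\psi$ is monic of the same degree as $\varphi$, then the vector $r := 1$
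satisfies
\begin{equation} \label{eqn:gen}
\psi/\varphi = 1 + \omega(r, (x-A)^{-1} r).
\end{equation}
\end{proposition}
{\it Proof}.
Write $L = L(\varphi, \psi)$. The form is well defined because $\res$ kills
polynomials. It is alternating by \eqref{eqn:skew}, it satisfies \eqref{eqn:adj},
and it is $\bZ$-valued on $L$ because $\varphi$ is monic. The pairing
$(f, g) \mapsto \res(f g/\varphi)$ on $L$ is perfect: in the basis
$1, x, x^2, \dots$ its matrix has ones on the anti-diagonal and zeros above it.
Since $\psi$ is invertible in $\bQ[x]/(\varphi)$, it follows that $\omega$ is
non-degenerate and $L^{\vee} = \psi^{-1} L$. Thus
$$
L^{\vee}/L \cong \bZ[x]/(\varphi, \psi)
= \bZ[y]/(\varphi, \psi) \otimes_{\bZ[y]} \bZ[x].
$$
Tensoring a composition series of $\bZ[y]/(\varphi, \psi)$ with the free module
$\bZ[x]$ shows that $\mu_{\fm}(L^{\vee}/L) = i_{\fm}(\varphi, \psi)$ at every
inert point. This proves \eqref{eqn:bdry}. Finally
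$\omega(r, A^i r) = \res(x^i \psi/\varphi)$ is the coefficient of $x^{-i-1}$ in
$\psi/\varphi$ for every $i \ge 0$, which gives \eqref{eqn:gen}. \eop

\subsection{Criterion for Distance One} \label{ss:criterion}

For an irreducible Alexander polynomial $q$ let
$$
N(q) := \{\, \Odd(q^*, h) : h \in \bZ[y], \,\, q^* \nmid h \,\}.
$$
This is a subspace of $\cZ$ by \eqref{eqn:add}. For any Alexander polynomial $G$
let $N(G)$ be the sum of the spaces $N(q)$ over the irreducible factors $q$ of
$G$.

\begin{theorem} \label{thm:key}
Let $\Delta = G P$ and $\Delta' = G Q$ be as in Theorem $\ref{thm:main2}$. Then
$\rho(\Delta, \Delta') = 1$ if and only if $\Odd(P, Q) \in N(G)$. In this case the
data of Proposition $\ref{prop:crossing}$ exist with
$n = \max \{ \deg \Delta, \deg \Delta' \}$.
\end{theorem}
{\it Proof}.
Put $m := \max \{ \deg P, \deg Q \}$, $\varphi := P^{[m]}$ and $\psi := Q^{[m]}$.
These are monic of the same degree. They are coprime, since at most one of them
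is divisible by $y$. Moreover $\psi/\varphi = \Delta'/\Delta$ and
$\Odd(\varphi, \psi) = \Odd(P, Q)$.

First we show sufficiency. Write $G = \prod q^{e(q)}$ with distinct irreducible
factors $q$, and suppose that $\Odd(P, Q) = \sum \Odd(q^*, h_q)$. Form the
orthogonal direct sum
\begin{equation} \label{eqn:sum}
W := W(\varphi, \psi) \oplus \bigoplus_q
\Bigl( W(q^*, h_q) \oplus W(q^*, 1)^{\oplus (e(q) - 1)} \Bigr).
\end{equation}
Then $\chi_W = G^* \varphi = \Delta^{[n]}$, where
$n = \deg G + m = \max \{ \deg \Delta, \deg \Delta' \}$, and $\partial W$ is empty
by \eqref{eqn:bdry}. By Proposition \ref{prop:over} the direct sum of the
hypergeometric lattices in \eqref{eqn:sum} is contained in a unimodular lattice
$L$. The vector $r = 1$ of the first summand lies in $L$ and satisfies
\eqref{eqn:ratio} by \eqref{eqn:gen}. Proposition \ref{prop:crossing} gives
$\rho(\Delta, \Delta') = 1$.

Next we show necessity. Take $n$, $W$, $L$, $r$ as in Proposition
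\ref{prop:crossing}, so that $\chi_W = y^j G^* \varphi$ for some $j \ge 0$.
Expanding \eqref{eqn:ratio} at infinity yields
$\omega(r, A^i r) = \res(x^i \psi/\varphi)$ for all $i \ge 0$. By \eqref{eqn:adj},
$$
\omega(f(A) \, r, \, g(A) \, r) = \res(\bar{f} g \, \psi/\varphi), \qquad
f, g \in \bQ[x].
$$
The form on the right has radical $(\varphi)$ by Proposition \ref{prop:hgl}.
Hence, if $C := \bQ[A] \, r$ and $I := C \cap C^{\perp}$, then $C/I$ is isomorphic
to $W(\varphi, \psi)$ as a Seifert space. Being non-degenerate, it splits off
orthogonally:
$$
I^{\perp}/I \cong W(\varphi, \psi) \oplus W_1,
$$
where $\chi_{W_1}$ divides $y^j G^*$. Let $J$ be a maximal isotropic submodule of
$W_1$, and put $W_2 := J^{\perp}/J$ with the orthogonal complement taken in
$W_1$. Applying Lemma \ref{lem:reduce} twice, we see that
$W(\varphi, \psi) \oplus W_2$ contains a unimodular lattice. Therefore
\begin{equation} \label{eqn:W2}
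\Odd(P, Q) = \partial W(\varphi, \psi) = \partial W_2.
\end{equation}

It remains to describe $W_2$, which we do in the manner of Levine \cite{Levine}
and Milnor \cite{Milnor}. It has no nonzero isotropic submodule, so it is an
orthogonal direct sum of simple modules. Identify one of them with a field $E$
that is a quotient of $\bQ[x]$. As in the proof of Proposition \ref{prop:over},
the involution acts on $E$, and it acts non-trivially because $\bQ$ carries no
nonzero alternating form. Thus $E$ is quadratic over its subfield generated by
$y$, and $E = \bQ[x]/(s(y))$, where $s$ is the minimal polynomial of $y$. Now $s$
divides $y^j G^*$, and $s \neq y$ because $x^2 - x$ is reducible. Hence $s = q^*$
for an irreducible factor $q$ of $G$.

The linear form $g \mapsto \omega(1, g)$ on $E$ is $g \mapsto \res(g h/q^*)$ for a
unique $h \in E^{\times}$, and then $\omega(f, g) = \res(\bar{f} g h/q^*)$.
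Skew-symmetry and \eqref{eqn:skew} force $\bar{h} = h$, so $h$ is represented by a
polynomial in $\bQ[y]$. Multiplying the chosen generator of the module by an
integer $d$ multiplies $h$ by $d^2$, so we may assume $h \in \bZ[y]$. The summand
is then $W(q^*, h)$, and $\partial W(q^*, h) \in N(q)$ by \eqref{eqn:bdry}. Adding
up, we get $\partial W_2 \in N(G)$, and \eqref{eqn:W2} completes the proof. \eop

\noindent
{\it Proof of Theorem $\ref{thm:main1}$}.
This is the case $G = 1$ of Theorem \ref{thm:key}, where $N(G) = 0$, combined with
the bound $\rho \le 2$ of \cite{Kondo,Sakai}. \eop

\noindent
{\it Proof of Corollary $\ref{cor:linear}$}.
We have $\Delta^* = y + a$ and $\bZ[y]/(\Delta^*, \Delta'^*) \cong \bZ/R \bZ$
with $R := \Delta'^*(-a) = \pm a^n \Delta'(-1/a)$. The multiplicity at the point
$(p, y+a)$ is the $p$-adic valuation of $R$, and this point is inert exactly when
$x^2 - x + a$ is irreducible modulo $p$. \eop

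\begin{example} \label{ex:table}
Corollary \ref{cor:linear} accounts for all entries of Table \ref{tab:small}
except those for pairs among $5_1$, $6_2$, $6_3$. Any two of these three
polynomials generate the maximal ideal $(2, u^2+u+1)$. It is inert, because
$t^2 + u t + 1$ has no root in $\bF_4 = \bF_2[u]/(u^2+u+1)$. So the three distances
are equal to $2$, although each resultant is a square up to sign.
\end{example}

\begin{remark} \label{rem:rigid}
If $G = 1$, the proof of Theorem \ref{thm:key} gives $W_2 = 0$. Up to sign, the
Seifert form of $K$ then reduces to that of $W(\varphi, \psi)$ along isotropic
subspaces. So when two knots differ by one crossing change and have distinct,
coprime Alexander polynomials, the pair of polynomials determines the algebraic
concordance class of each knot up to sign.
\end{remark}

\section{Common Factors} \label{sec:common}

\subsection{Reciprocity} \label{ss:reciprocity}

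Our task is now to compute $N(q)$ for an irreducible Alexander polynomial $q$. In
the variables of \S\ref{ss:variables} we have $K_q = \bQ[y]/(q^*)$ and
$E_q = K_q[x]/(x^2 - x - y)$. Since $y$ is an algebraic integer in $K_q$, every
finite place $v$ lies over a maximal ideal $\fm$ of $\bZ[y]$. Let $f(v)$ be the
degree of its residue field over $\bZ[y]/\fm$. We also write $v$ for the
normalized valuation. For any place $v$ and $h \in K_q^{\times}$, let
$\ve_v(h) \in \bF_2$ be $0$ if $h$ is a local norm from $E_q$ at $v$, and $1$
otherwise.

\begin{lemma} \label{lem:local}
The following hold.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item A non-split place that does not lie over an inert point is real or divides
$1 + 4 y$.
\item A place $v$ over an inert point is non-split if and only if $f(v)$ is odd.
\item If $\fm$ is inert and $h \in \bZ[y]$ is not divisible by $q^*$, then
$i_{\fm}(q^*, h) \equiv \sum_{v | \fm} \ve_v(h) \bmod 2$.
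\end{enumerate}
\end{lemma}
{\it Proof}.
The discriminant of $x^2 - x - y$ is $1 + 4 y$. If $v$ is finite, does not divide
$1 + 4 y$ and does not lie over an inert point, then this polynomial has two
distinct roots in the residue field. By Hensel's lemma $v$ splits, which proves
(1).

Suppose that $v$ lies over an inert point $\fm$. The polynomial is irreducible,
hence separable, over the finite field $\bZ[y]/\fm$. Thus $v$ is unramified in
$E_q$. The polynomial stays irreducible over the residue field of $v$ exactly
when $f(v)$ is odd, which proves (2). The norms from an unramified quadratic
extension are the elements of even valuation, so in either case
$\ve_v(h) \equiv f(v) \, v(h) \bmod 2$.

The order $R := \bZ[y]/(q^*)$ has finite index in the ring of integers
$\tilde{R}$ of $K_q$. The kernel and cokernel of $h$ on the finite module
$\tilde{R}/R$ have the same length at $\fm$. By the snake lemma so do $R/h R$ and
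$\tilde{R}/h \tilde{R}$. This means
$i_{\fm}(q^*, h) = \sum_{v | \fm} f(v) \, v(h)$, and (3) follows. \eop

\begin{proposition} \label{prop:Nq}
If $q$ is closed, then $N(q)$ consists of the finite subsets of $\Sigma(q)$ of even
cardinality. Otherwise $\Sigma(q)$ is nonempty and $N(q)$ consists of all its
finite subsets.
\end{proposition}
{\it Proof}.
If $E_q$ is not a field, then every place splits. So $q$ is closed, $\Sigma(q)$ is
empty, and $N(q) = 0$ by item (3) of Lemma \ref{lem:local}.

Suppose that $E_q$ is a field. Hilbert's reciprocity law and its converse
\cite[71:18, 71:19, 71:19a]{OMeara} say that the sets $\{ v : \ve_v(h) = 1 \}$
with $h \in K_q^{\times}$ are precisely the finite sets of non-split places of
even cardinality. Multiplying $h$ by the square of an integer, we may take it from
$\bZ[y]$. By item (3) of Lemma \ref{lem:local}, $N(q)$ is therefore the image of
these even sets under the $\bF_2$-linear map that sends a non-split place to the
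inert point below it, or to zero if there is none. If $q$ is closed, no place is
sent to zero, and the image consists of the even subsets of $\Sigma(q)$. If $q$ is
not closed, a place sent to zero can be used to adjust the parity, so that every
finite subset is obtained. Finally, there are infinitely many non-split places,
and all but finitely many lie over inert points by item (1) of Lemma
\ref{lem:local}. Hence $\Sigma(q) \neq \emptyset$. \eop

\noindent
{\it Proof of Theorem $\ref{thm:main2}$}.
For a block $\cB$ put $N(\cB) := \sum_{q \in \cB} N(q)$. Any two points of
$\Sigma(\cB)$ are joined by a chain in which consecutive points belong to a common
$\Sigma(q)$ with $q \in \cB$. By Proposition \ref{prop:Nq}, $N(\cB)$ thus contains
every even subset of $\Sigma(\cB)$. If $\cB$ is closed, it contains nothing else.
If not, it also contains a one-point set and hence every finite subset of
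$\Sigma(\cB)$. The sets $\Sigma(\cB)$ are pairwise disjoint, so
$\Odd(P, Q) \in N(G)$ is equivalent to (L) and (R). The theorem now follows from
Theorem \ref{thm:key}, with the genus bound supplied by Proposition
\ref{prop:crossing}. \eop

\subsection{Algorithm and Examples} \label{ss:algorithm}

Although $\Sigma(q)$ is usually infinite, only finitely many of its points have to
be inspected.

\begin{algorithm} \label{algorithm}
Given $\Delta \neq \Delta'$, compute $G$, $P$, $Q$ and factor $G$.
\par\medskip
{\bf 1. Odd points}. Find $\Odd(P, Q)$ from a composition series of the finite
module $\bZ[y]/(P^*, Q^*)$.
\par\medskip
{\bf 2. Blocks}. By item (2) of Lemma \ref{lem:local}, whether a given inert point
of characteristic $p$ belongs to $\Sigma(q)$ is decided by decomposing $p$ in
$K_q$. Apply this test to the points found in step 1, and to the finitely many
inert points containing two distinct irreducible factors of $G$.
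\par\medskip
{\bf 3. Closed factors}. By item (1) of Lemma \ref{lem:local}, $q$ is closed if
and only if $1 + 4 y$ is a local square at every real place of $K_q$ and at every
place dividing $1 + 4 y$. Check this for each $q$, and then read off (L) and (R).
\end{algorithm}

In both examples below $P = 1 + u$ and $Q = 1 - u$ are the polynomials of the
trefoil and the figure-eight knot. The set $\Odd(P, Q)$ consists of the single
point $\fm_2 := (2, y + 1)$, so $\rho(P, Q) = 2$.

\begin{example} \label{ex:open}
Let $G = 1 + 3 u$. Then $K_G = \bQ$, $y = -3$ and $\fm_2 \in \Sigma(G)$. Since
$1 + 4 y = -11$ is negative, $G$ is not closed. Hence $\rho(G P, G Q) = 1$. The
construction \eqref{eqn:sum} with $h_G = 2$ produces the Seifert matrices
$$
V_a = \begin{pmatrix}
a & 0 & 0 & 3 \\
0 & 0 & -1 & 1 \\
-1 & -1 & -2 & 0 \\
3 & 0 & 0 & 6
\end{pmatrix}, \qquad
\Delta_{V_1} = (1+3u)(1+u), \quad \Delta_{V_2} = (1+3u)(1-u).
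$$
\end{example}

\begin{example} \label{ex:closed}
Let $G = 1 - 12 u - 3 u^2$, so that $K_G = \bQ(\sqrt{39})$ and
$y = 6 + \sqrt{39}$. The prime $2$ ramifies in $K_G$, and the place above it lies
over $\fm_2$ with $f(v) = 1$. Thus (L) holds. However $1 + 4 y = 25 + 4 \sqrt{39}$
is a totally positive unit, so $G$ is closed and (R) fails. Hence
$\rho(G P, G Q) = 2$.
\end{example}

\section{Polynomials of Slice Type} \label{sec:slice}

\begin{lemma} \label{lem:slice}
An Alexander polynomial is of slice type if and only if every irreducible factor
$q \in \bZ[u]$ for which $E_q$ is a field occurs in it with even multiplicity.
\end{lemma}
{\it Proof}.
We have $E_q = \bQ[t^{\pm 1}]/(q)$. If this is a field, then $q$ is a prime
element of $\bQ[t^{\pm 1}]$ fixed by $t \mapsto t^{-1}$, so it divides any
$f(t) f(t^{-1})$ to an even power. Otherwise $E_q \cong K_q \times K_q$, and the
involution exchanges the two factors. Then $q = c f(t) f(t^{-1})$ with $f \in \bZ[t]$
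primitive and $c \in \bQ$. Gauss's lemma gives $c = \pm 1$, and evaluation at
$t = 1$ gives $c = 1$. These two observations prove the lemma. \eop

\noindent
{\it Proof of Theorem $\ref{thm:main3}$}.
By Lemma \ref{lem:slice}, $\Delta$ has an irreducible factor $q$ of odd
multiplicity $e$ such that $E_q$ is a field. Let $D$ be the discriminant of the
product of the distinct irreducible factors of $\Delta^* \in \bZ[y]$. Let $\cP$ be
the set of primes $p \nmid D$ for which $q^*$ has a root $\eta_p \in \bZ_p$ such
that $x^2 - x - \eta_p$ is irreducible modulo $p$. By Chebotarev's theorem the
non-split places of $K_q$ of degree one over $\bQ$ have Dirichlet density $1/2$.
All but finitely many of them lie over primes in $\cP$, and at most $\deg q$ of
them lie over any one prime. Therefore
\begin{equation} \label{eqn:diverge}
\sum_{p \in \cP} \frac{1}{p} = \infty.
\end{equation}

Write $F := \Delta'^{[n]} = y^n + b_1 y^{n-1} + \cdots + b_n$. For fixed
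$b_1, \dots, b_{n-1}$, at most $\deg \Delta$ values of $b_n$ make $F$ vanish at a
root of $\Delta^*$. Thus the polynomials $\Delta'$ not coprime to $\Delta$ have
density zero, and we discard them. For $p \in \cP$ consider the inert point
$\fm_p$ defined by $y \equiv \eta_p \bmod p$. As $p \nmid D$, the polynomial
$\Delta^*$ is a unit times $(y - \eta_p)^e$ in the completed local ring
$\bZ_p[[y - \eta_p]]$. Hence
$$
i_{\fm_p}(\Delta, \Delta') = e \cdot v_p(F(\eta_p)).
$$
By Theorem \ref{thm:main1} we have $\rho(\Delta, \Delta') = 2$ as soon as
$v_p(F(\eta_p)) = 1$ for some $p \in \cP$. This is a condition on
$(b_1, \dots, b_n)$ modulo $p^2$, satisfied by a proportion $(p-1)/p^2$ of the
residue classes. By the Chinese remainder theorem, the upper density of the
polynomials with $\rho(\Delta, \Delta') \le 1$ is at most
$$
\prod_{p \in \cP, \, p \le Y} \left( 1 - \frac{p-1}{p^2} \right)
$$
for every $Y$. This product tends to $0$ by \eqref{eqn:diverge}, which proves the
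first assertion.

It remains to see that a polynomial $\Delta$ of slice type is within distance one
of every $\Delta'$. This is \cite[Corollary 5.2]{Kawauchi}, and it also follows
from Theorem \ref{thm:key}. Indeed, in the notation used there, $\Odd(P, Q)$ is
the sum of the sets $\Odd(q, Q) \in N(q)$ over the irreducible factors $q$ of odd
multiplicity in $P$. If $E_q$ is not a field, then $N(q) = 0$. If it is a field,
then $q$ divides $G$ by Lemma \ref{lem:slice}. So $\Odd(P, Q) \in N(G)$. \eop

\end{document}
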